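# A short proof that the Hodge filtration of a Coxeter arrangement is the contact-order filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao proved that K. Saito's Hodge filtration on the vector fields of the orbit space of a finite Coxeter group equals the filtration by order of contact with the reflecting hyperplanes, and he gave explicit bases. We give a short proof of the full theorem, including the bases and the formulas for their covariant derivatives. It uses only two textbook facts about reflection groups. Saito's Hodge decomposition and Terao's freeness theorem, which were inputs to the original proof, come out as corollaries.

## 1. The theorem

Let $W$ be a finite irreducible reflection group of an $\ell$-dimensional Euclidean space $V$. Let $\mathcal A$ be its set of reflecting hyperplanes $H=\ker\alpha_H$, and put $Q=\prod_H\alpha_H$. Fix a basis $\mathbf X=(X_1,\dots,X_\ell)$ of $V^*$ with Gram matrix $A$. Fix basic invariants $\mathbf P=(P_1,\dots,P_\ell)$ of degrees $m_1+1\le\dots\le m_\ell+1=h$. Put
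$$S=\mathbb R[X_1,\dots,X_\ell],\qquad R=S^W=\mathbb R[P_1,\dots,P_\ell],\qquad T=\mathbb R[P_1,\dots,P_{\ell-1}].$$

A *vector field* is an $\mathbb R$-derivation $\theta$ of the fraction field of $S$. We identify it with the column $(\theta(X_i))_i$. Each derivation of $R$ extends uniquely to a vector field, and the extension is $W$-invariant by uniqueness. Thus
$$\operatorname{Der}_R=\bigoplus_j R\,\partial/\partial P_j=\{\theta:\theta(P_i)\in R\text{ for all }i\}.$$

The *primitive derivation* is $D=\partial/\partial P_\ell$. For the Levi-Civita connection of the Euclidean metric, $\nabla_D$ applies $D$ to each entry of a column. **A prime denotes $D$ applied entrywise**, so $\theta'=\nabla_D\theta$. This operation is $T$-linear, preserves $W$-invariance, and lowers degrees by $h$.

The *Hodge filtration* $\mathcal H^{(p)}$ is defined by
$$\mathcal G_0=\{\theta\in\operatorname{Der}_R:[D,\theta]=0\},\qquad 
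\mathcal G_k=\{\theta\in\operatorname{Der}_R:\nabla_D^k\theta\in\mathcal G_0\},\qquad 
\mathcal H^{(p)}=\sum_{k\ge p}\mathcal G_k .$$
The *contact-order filtration* is
$$\mathsf D^{(m)}(\mathcal A)=\{\theta\in\operatorname{Der}_S:\theta(\alpha_H)\in\alpha_H^mS\text{ for all }H\in\mathcal A\}.$$

Write $J(\mathbf g)=(\partial g_j/\partial X_i)_{ij}$ and $J=J(\mathbf P)$. For $k\ge1$, Terao's fields $\xi^{(2k-1)}_1,\dots,\xi^{(2k-1)}_\ell$ are the columns of
$$\Xi_k=A\,J(D^{k-1}\mathbf X)^{-1}J,$$
and his matrices are
$$B^{(k)}=-J^\top A\,J(D^k\mathbf X)\,J(D^{k-1}\mathbf X)^{-1}J .$$
These are the definitions of [T2], because $(\partial/\partial P_1,\dots,\partial/\partial P_\ell)J^\top=(\partial/\partial X_1,\dots,\partial/\partial X_\ell)$. We will prove that the inverses exist.

**Theorem** (Terao [T2, Theorems 1.1 and 1.2]). *We have $\operatorname{Der}_R=\bigoplus_{k\ge0}\mathcal G_k$, and for all $k,p\ge1$:*

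1. $\mathcal G_k=\bigoplus_j T\,\xi_j^{(2k-1)}$;
2. $\mathcal H^{(p)}=\mathsf D^{(2p-1)}(\mathcal A)\cap\operatorname{Der}_R=\bigoplus_j R\,\xi_j^{(2p-1)}$;
3. $\nabla_D\Xi_{k+1}=-\Xi_k\,(B^{(k)})^{-1}B^{(k+1)}$;
4. $\nabla_D^k\,\Xi_k=(-1)^{k-1}(\partial/\partial P_1,\dots,\partial/\partial P_\ell)\,B^{(k)}$.

## 2. Earlier proofs and what is new

Put $G=J^\top AJ$. The earlier treatments rely on the following results.

- **(a) Saito's nondegeneracy theorem** [Sa]: $\det G'$ is a nonzero constant.
- **(b) Saito's Hodge decomposition** [Sa]: the maps $\nabla_D:\mathcal G_{k+1}\to\mathcal G_k$ are bijective, and $\bigoplus_{k\ge1}\mathcal G_k$ is the module of invariant polynomial vector fields.
- **(c) Terao's freeness theorem** for $\mathsf D^{(m)}(\mathcal A)$, and his lemma that $B^{(k)}\in GL_\ell(T)$ [T1]. These are proved together by an induction with pole estimates. It uses Solomon and Terao's description of $B^{(1)}$ [ST], with a separate case for type $D_{2n}$.
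- **(d) The existence of flat invariants.**

| Source | What is proved | Results quoted |
|---|---|---|
| Terao [T2] | The Theorem | (a), (b), (c) |
| Yoshinaga [Y] | The first equality in part 2 | (b) |
| Abe–Terao [AT] | An extension to all integer indices | (a), the matrix results in (c) |
| Hoge–Mano–Röhrle–Stump [HMRS]; Abe–Röhrle–Stump–Yoshinaga [ARSY] | Analogues for well-generated complex reflection groups | (d) |
| This paper | The Theorem, and also (a), (b), (c) | None of (a)–(d) |

Yoshinaga's is the simplest earlier proof of the equality of filtrations that I know. It assumes (b) and does not treat Terao's basis. Yoshinaga's basis was identified with Terao's in [T3], using part 4 of the Theorem.

What is new here is the proof. Two short arguments remove the need for (a)–(d).

- **One evaluation (Lemma 2).** At an eigenvector of a Coxeter element, $D$ is a multiple of the Euler field. This shows at once that $G'$ and all the matrices $J^\top AJ'+(k-1)G'$ are invertible over $T$.
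- **One differential equation (Lemma 3).** Up to the factor $A$, Terao's basis is the inverse of an iterated derivative of $J^{-1}$. Differentiating $JJ^{-1}=1$ then gives all the required matrix identities before anything is known about contact orders.

Several ingredients are borrowed. Saito used the Coxeter eigenvector to prove (a). Lemma 4 is Yoshinaga's key lemma [Y, Lemma 4], with a determinant replacing his geometric argument. Identity (3.2) is a reformulation of [T1, Lemma 3.4(iv)]. The case $k=1$ of (3.3) appears in flat coordinates in [HMRS]. Recurrences like (3.1), and the leading-coefficient argument for independence in Step 5, occur in [T2] and [AT], where they depend on (a) and (c).

## 3. The proof

Besides Chevalley's theorem, which is part of the setting, we use two classical facts. The symbol $\doteq$ means equality up to a nonzero constant.

**(F1)** $\det J\doteq Q$, and the anti-invariant polynomials are exactly the elements of $QR$ [B, V.5.4–5.5].

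**(F2)** We have $2\le\deg P_i<h$ for $i<\ell$. A Coxeter element has an eigenvector $v\in V\otimes\mathbb C$ with eigenvalue $e^{2\pi\sqrt{-1}/h}$ and $Q(v)\neq0$ [B, V.6.2].

Put $Z=J^{-1}=(\partial X_j/\partial P_i)_{ij}$. The columns of $Z^\top$ are the fields $\partial/\partial P_i$. By (F1) and Cramer's rule, $QZ$ is polynomial. Hence $Q\theta$ is polynomial for every $\theta\in\operatorname{Der}_R$, and in particular for $\theta=D$.

### Step 1. Poles of invariant fields

Let $\operatorname{ord}_H$ be the order of vanishing of a rational function along $H$, with $\operatorname{ord}_H0=\infty$. A nonzero function fixed by the reflection in $H$ has even order. One that is negated by the reflection has odd order.

**Lemma 1.**

(i) *If $\theta$ is an invariant polynomial vector field, then $\theta'\in\operatorname{Der}_R$.*

(ii) *If $\theta\in\operatorname{Der}_R$ has a pole along $H$, then $\operatorname{ord}_H\theta(\alpha_H)=-1$.*

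*Proof.* (i) The function $Q\,\theta'(P_i)$ is polynomial, because $QD$ is, and it is anti-invariant. So $\theta'(P_i)\in R$ by (F1).

(ii) The pole is simple. If $\beta\in V^*$ is orthogonal to $\alpha_H$, then $\theta(\beta)$ is fixed by the reflection in $H$, so its order is not $-1$. The pole must therefore occur in $\theta(\alpha_H)$. ∎

### Step 2. One evaluation

Put
$$B=J^\top AJ',\qquad B_k=B+(k-1)G'\quad(k\ge1).$$

**Lemma 2.** *The matrices $G'$ and $B_k$ $(k\ge1)$ lie in $GL_\ell(T)$. Moreover $G=G_0+P_\ell G'$, where $G_0$ has entries in $T$.*

*Proof.* The columns of $AJ$ are the invariant polynomial fields $\operatorname{grad}P_j$. So $G_{ij}=(\operatorname{grad}P_j)(P_i)$ lies in $R$, and so does $B_{ij}=(\operatorname{grad}P_j)'(P_i)$ by Lemma 1(i). Both $G'_{ij}$ and $B_{ij}$ are homogeneous of degree $m_i+m_j-h<h$, so they lie in $T$. It follows that $G=G_0+P_\ell G'$, where the entries of $G_0$ are homogeneous elements of $T$ of positive degree.

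Take $v$ as in (F2). Invariance gives $P_i(v)=e^{2\pi\sqrt{-1}\deg P_i/h}P_i(v)$, so $P_i(v)=0$ for $i<\ell$. Hence a homogeneous element of $T$ that does not vanish at $v$ is a nonzero constant. Since $\det G'$ and $\det B_k$ are homogeneous, it suffices to show that $G'(v)$ and $B_k(v)$ are invertible.

The Euler field
$$\sum_iX_i\,\partial/\partial X_i=\sum_j(\deg P_j)\,P_j\,\partial/\partial P_j$$
is nonzero at $v$ and equals $hP_\ell D$ there. So $P_\ell(v)\ne0$, and we rescale $v$ to make $P_\ell(v)=1$. Then $f'(v)=\frac{\deg f}{h}f(v)$ for every homogeneous $f\in S$. In particular $J'(v)=J(v)\operatorname{diag}(m_j/h)$. Together with $G_0(v)=0$, this gives
$$G'(v)=G(v),\qquad B_k(v)=G(v)\operatorname{diag}\Big(\frac{m_j}{h}+k-1\Big).$$
Both are invertible, because $\det G(v)\doteq Q(v)^2\ne0$ and $m_j>0$. ∎

### Step 3. One differential equation

**Lemma 3.** *Each $J(D^k\mathbf X)$ is invertible, and $B^{(k)}=B_k$. The matrices*
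$$U_0=Z^\top,\qquad U_k=(-1)^{k-1}\,\Xi_kB_k^{-1}\quad(k\ge1)$$
*satisfy*
$$U_k=U_{k-1}\,G\,B_k^{-1},\qquad U_k'=U_{k-1}\qquad(k\ge1).\tag{3.1}$$

*Proof.* Put $Z_k=D^kZ$. Since $D$ commutes with every $\partial/\partial P_i$, the chain rule gives
$$J(D^k\mathbf X)=JZ_k.\tag{3.2}$$
Differentiate $JZ=1$ and multiply on the left by $J^\top A$. The result is $GZ_1+BZ_0=0$. By Lemma 2, $G''=B'=0$, so $k-1$ further differentiations give
$$GZ_k+B_kZ_{k-1}=0.\tag{3.3}$$
By induction, every $Z_k$ is invertible. Substituting (3.2) into Terao's definitions yields
$$B^{(k)}=-GZ_kZ_{k-1}^{-1}=B_k,\qquad \Xi_k=AZ_{k-1}^{-1}.$$

Now $\Xi_1=AJ=U_0G$, and (3.3) gives $\Xi_{k+1}=-\Xi_kB_k^{-1}G$. Thus $(-1)^{k-1}\Xi_k=U_{k-1}G$ for all $k\ge1$, which is the first identity in (3.1). The second follows from $B_k'=0$ and
$$\Xi_k'=-AZ_{k-1}^{-1}Z_kZ_{k-1}^{-1}=\Xi_kG^{-1}B_k=(-1)^{k-1}U_{k-1}B_k.\qquad∎$$

### Step 4. The primitive derivation lowers contact order by two

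For $p\ge0$ put
$$M_p=\{\theta\in\operatorname{Der}_R:\operatorname{ord}_H\theta(\alpha_H)\ge2p-1\text{ for all }H\in\mathcal A\}.$$
Then $M_0=\operatorname{Der}_R$. For $p\ge1$ the fields in $M_p$ have no poles, by Lemma 1(ii), so $M_p=\mathsf D^{(2p-1)}(\mathcal A)\cap\operatorname{Der}_R$.

**Lemma 4.** *The map $\nabla_D$ is injective on invariant vector fields. For $\theta\in\operatorname{Der}_R$ and $p\ge0$,*
$$\theta\in M_{p+1}\iff\theta'\in M_p.$$

*Proof.* Since $\det B$ is a nonzero constant, $\det J'\doteq Q^{-1}$. As $J$ is polynomial, $D$ must have a pole along every $H$. By Lemma 1(ii), $\operatorname{ord}_H\alpha_H'=-1$.

Let $\theta$ be invariant with $\theta(\alpha_H)\ne0$. The reflection in $H$ negates $\theta(\alpha_H)$, so $\theta(\alpha_H)=\alpha_H^nu$ with $n$ odd and $\operatorname{ord}_Hu=0$. Then
$$\theta'(\alpha_H)=n\,\alpha_H^{n-1}\alpha_H'\,u+\alpha_H^n\,u'.$$
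The first term has order $n-2$, and the second has order at least $n-1$. Therefore
$$\operatorname{ord}_H\theta'(\alpha_H)=\operatorname{ord}_H\theta(\alpha_H)-2.\tag{3.4}$$
This also holds when $\theta(\alpha_H)=0$.

Injectivity follows from (3.4), because the $\alpha_H$ span $V^*$. The equivalence also follows from (3.4), since $\theta\in M_{p+1}$ implies $\theta'\in\operatorname{Der}_R$ by Lemma 1(i). ∎

### Step 5. Proof of the Theorem

We have $\Xi_k=(-1)^{k-1}U_kB^{(k)}$ with $B^{(k)}\in GL_\ell(T)$. So **parts 3 and 4** follow immediately from $U_k'=U_{k-1}$. Also, in parts 1 and 2 we may replace the fields $\xi_j^{(2k-1)}$ by the columns of the invertible matrix $U_k$.

Fix $p\ge0$. By (3.1), $U_{p+n}=U_pF_n$, where
$$F_0=1,\qquad F_n=GB_{p+1}^{-1}\cdots GB_{p+n}^{-1}.$$
By Lemma 2, $F_n$ is a polynomial in $P_\ell$ of degree $n$ whose leading coefficient lies in $GL_\ell(T)$. By triangularity, the columns of $F_0,F_1,F_2,\dots$ form a $T$-basis of $R^\ell=T[P_\ell]^\ell$. Multiplying by $U_p$ gives
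$$U_pR^\ell=\bigoplus_{k\ge p}U_kT^\ell.\tag{3.5}$$
For $p=0$ the left side is $\operatorname{Der}_R$. In particular, $U_kT^\ell\subset\operatorname{Der}_R$ for all $k$.

Since $[D,\sum f_j\,\partial/\partial P_j]=\sum f_j'\,\partial/\partial P_j$, we have $\mathcal G_0=U_0T^\ell$. The map $\nabla_D^k$ sends $U_kT^\ell$ onto $\mathcal G_0$ by (3.1), and it is injective on $\operatorname{Der}_R$ by Lemma 4. Hence $\mathcal G_k=U_kT^\ell$, which is **part 1**. Now (3.5) shows that $\operatorname{Der}_R=\bigoplus_{k\ge0}\mathcal G_k$ and that $\mathcal H^{(p)}=U_pR^\ell$.

Finally, $\nabla_D$ is injective on $\operatorname{Der}_R$ and sends $\mathcal H^{(p+1)}$ onto $\mathcal H^{(p)}$. So for $\theta\in\operatorname{Der}_R$,
$$\theta\in\mathcal H^{(p+1)}\iff\theta'\in\mathcal H^{(p)}.$$
By Lemma 4 the modules $M_p$ obey the same recursion, and $\mathcal H^{(0)}=\operatorname{Der}_R=M_0$. Hence $\mathcal H^{(p)}=M_p$ for all $p$, which completes **part 2**. ∎

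## 4. The former inputs as corollaries

Statement (a) is part of Lemma 2. Statement (b) was proved in Step 5, since $M_1$ is the module of invariant polynomial vector fields. Terao's lemma on $B^{(k)}$ follows from Lemmas 2 and 3. The rest of (c) takes a few more lines.

**Corollary** (Terao [T1]). *For $k\ge0$, the columns of $\Xi_{k+1}$ form an $S$-basis of $\mathsf D^{(2k+1)}(\mathcal A)$. The columns of $\Xi_{k+1}Z=A\,J(D^k\mathbf X)^{-1}$ form an $S$-basis of $\mathsf D^{(2k)}(\mathcal A)$.*

*Proof.* We use the Saito–Ziegler criterion [Z], which was not needed above: $\ell$ elements of $\mathsf D^{(m)}(\mathcal A)$ form a basis if their determinant is $\doteq Q^m$. By (3.1) and Lemma 2, the two determinants are $\doteq Q^{2k+1}$ and $\doteq Q^{2k}$.

The columns of $\Xi_{k+1}$ lie in $\mathsf D^{(2k+1)}(\mathcal A)$ by the Theorem. The matrix $\Xi_{k+1}Z=(-1)^kU_kJ^\top A$ is polynomial: it equals $A$ for $k=0$, and $U_k$ is polynomial for $k\ge1$. Since $Z$ has only simple poles, the columns of $\Xi_{k+1}Z$ have contact order at least $2k$ with every $H$. ∎
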